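\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{thmint}{Theorem}
\renewcommand{\thethmint}{\Alph{thmint}}
\newtheorem{thmnew}{Theorem}
\renewcommand{\thethmnew}{\Roman{thmnew}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{example}[lemma]{Example}
\renewcommand{\theenumi}{\alph{enumi}}
\renewcommand{\labelenumi}{\textnormal{(\theenumi)}}
\renewcommand{\phi}{\varphi}
\newcommand{\gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bfsigma}{\boldsymbol{\sigma}}
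\newcommand{\Fhat}{\hat F}
\newcommand{\step}[2]{\par\smallskip\noindent\textsc{#1} \textit{#2}\ }

\title{The Conjugates of a Pseudo Algebraically Closed Extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

\subsection{Background and Motivation}
Following Jarden and Razon \cite{JR}, we call a field extension $M/K$ \textbf{pseudo algebraically closed (PAC)} if every geometrically integral $M$-variety $V$ with an \'etale morphism $\nu\colon V\to\bbA^r$, $r\geq1$, has a point $b\in V(M)$ with $\nu(b)\in K^r$. In this case $K$ is infinite and $M$ is a PAC field. All PAC extensions in this paper are separable algebraic. For questions about Galois groups this costs nothing: a general PAC extension $M$ can be replaced by $M\cap K_s$ \cite[Theorem~3.4.2]{BS}.

The \textbf{Galois core} of $M/K$ is the largest Galois extension of $K$ inside $M$. For $\bfsigma\in\gal(K)^e$ we write $K_s(\bfsigma)$ for the fixed field of $\bfsigma$, and $K_s[\bfsigma]$ for its Galois core. These fields are the standard examples.

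\begin{thmint}[Jarden--Razon \cite{JR}, Jarden \cite{J97}]\label{thm:A}
Let $K$ be a countable Hilbertian field and $e\geq1$. For almost all $\bfsigma\in\gal(K)^e$ the extension $K_s(\bfsigma)/K$ is PAC, the field $K_s[\bfsigma]$ is PAC, and $\gal(K_s[\bfsigma])\cong\Fhat_\omega$.
\end{thmint}

On the other hand, a PAC extension other than $K$ and $K_s$ is never Galois. This was shown for number fields by Jarden \cite{J06} and for finitely generated fields by Bary-Soroker and Jarden \cite{BSJ}. The general case follows from the main result of Bary-Soroker's thesis.

\begin{thmint}[{\cite[Theorem~II]{BS}, \cite[Theorem~1]{BS09}}]\label{thm:B}
If $M/K$ is PAC and $M\neq K$, then the compositum of all the $K$-conjugates of $M$ is $K_s$.
\end{thmint}

Thus the intersection of \emph{all} the conjugates of $\gal(M)$ in $\gal(K)$ is trivial. We know of no later sharpening of this statement. Here we determine how the conjugates lie with respect to one another. Any two of them meet trivially, and together they behave like the factors of a free product.

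\subsection{The Galois Structure of the Conjugates}
The first result brings the number of conjugates in Theorem~\ref{thm:B} down to the minimum.

\begin{thmnew}\label{thm:two}
Let $M/K$ be PAC and let $\tau\in\gal(K)\smallsetminus\gal(M)$. Then $M\cdot\tau(M)=K_s$. In other words, $\gal(M)$ is malnormal in $\gal(K)$.
\end{thmnew}

Next we consider all the conjugates at once. They generate $\gal(E)$, where $E$ is the Galois core. The symbol $\coprod$ denotes the free profinite product over a profinite space (Section~\ref{sec:free}).

\begin{thmnew}\label{thm:retract}
Let $M/K$ be PAC, with Galois core $E$. Then $E$ is a PAC field, and $\gal(E)$ is isomorphic to a retract of
\[
\Big(\coprod_{t\in\gal(E/K)}\gal(M)\Big)*\Fhat
\]
for some free profinite group $\Fhat$. For every $\tau\in\gal(K)$, the isomorphism carries $\gal(\tau M)$ onto a conjugate of the free factor with index $\tau|_E$.
\end{thmnew}

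One would like to dispense with both the retraction and $\Fhat$. Our main result does so for every PAC extension of a finitely generated field, such as $\bbQ$, and for the fields of Theorem~\ref{thm:A}.

\begin{thmnew}\label{thm:free}
Assume that one of the following holds.
\begin{enumerate}
\item $K$ is finitely generated over its prime field and $M/K$ is PAC.
\item $K$ is countable and Hilbertian, and $M=K_s(\bfsigma)$, where $\bfsigma\in\gal(K)^e$ lies outside a certain set of measure zero.
\end{enumerate}
Let $E$ be the Galois core of $M/K$. Then $E/K$ is infinite, and one can choose extensions $s(t)\in\gal(K)$ of the elements $t\in\gal(E/K)$, continuously in $t$, so that
\[
\gal(E)=\coprod_{t\in\gal(E/K)}\gal\big(s(t)M\big).
\]
\end{thmnew}

Some hypothesis is necessary. In Example~\ref{ex} the field $K$ is countable and Hilbertian, $M/K$ is PAC, and $E/K$ is infinite, yet there is no such decomposition.

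We mention two consequences. For every PAC extension, $\gal(E/K)$ and $\gal(K)$ have the same cohomology in degrees $\geq2$, with coefficients in any finite $\gal(E/K)$-module (Corollary~\ref{cor:coh}). In the situation of Theorem~\ref{thm:free}, the field $E$ is Hilbertian if and only if $M$ has a cyclic extension of each prime degree (Corollary~\ref{cor:hilb}). The latter contains the last assertion of Theorem~\ref{thm:A}.

\subsection{The Pairs That Occur}
All these theorems restrict the pair $(\gal(M),\gal(K))$. In \cite{BS10} Bary-Soroker asks for a description of all such pairs, and gives one when $K$ is a PAC field. We give one for small groups over ample fields, relative to the class of absolute Galois groups.

Recall that a profinite group is \textbf{small} if it has finitely many open subgroups of each index; finitely generated groups are small. A field is \textbf{ample} if each smooth curve over it with a rational point has infinitely many. We say that a closed subgroup $\Gamma\leq\Lambda$ has the \textbf{extension property} if, for each split epimorphism $\Pi\to\Lambda$ of profinite groups, every homomorphic section over $\Gamma$ extends to one over $\Lambda$.

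\begin{thmnew}\label{thm:pairs}
Let $\Lambda$ be a small absolute Galois group and $\Gamma$ a closed subgroup.
\begin{enumerate}
\item There is a PAC extension $M$ of an ample field $K$ with $(\gal(M),\gal(K))\cong(\Gamma,\Lambda)$ if and only if $\Gamma$ is projective and has the extension property.
\item Suppose that $\Lambda$ is pro-$p$. There is a PAC extension $M$ of some field $K$ with $(\gal(M),\gal(K))\cong(\Gamma,\Lambda)$ if and only if $\Gamma$ is free pro-$p$ and is a factor in a decomposition of $\Lambda$ as a free pro-$p$ product.
\end{enumerate}
\end{thmnew}

We do not know whether ampleness can be dropped in (a). We have no such description for groups that are not small.

\subsection{Methods and Earlier Work}
The main tool is a \emph{simultaneous lifting property} (Section~\ref{sec:lift}). The lifting property of \cite[Proposition~3.4.6]{BS} prescribes a solution of an embedding problem on $\gal(M)$. Ours prescribes it on all the conjugates together.

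Several ingredients are borrowed. Weil restriction is applied to PAC extensions in \cite{JR}, and the Mordell conjecture is used to obtain surjective solutions in \cite{JR} and \cite[\S3.5]{BS}. The use of the stability theorem to find points in a Galois core comes from \cite{J97}. Proposition~\ref{prop:rel} is a form of relative projectivity in the sense of Haran \cite{H87}. The passage from relative projectivity to an embedding in a free product is of a known type; see \cite{K} and \cite[Proposition~2.5]{Z}. Theorem~\ref{thm:free} is modelled on the theorem of Cohen and Lyndon \cite{CL} on the normal closure of an element in a discrete free group. Its closest Galois theoretic relatives are the decompositions, into free products of local groups over Cantor spaces, due to Fried, Haran, and V\"olklein \cite{FHV} and to Pop \cite{P}. Corollary~\ref{cor:coh} has counterparts in the theory of Dehn fillings \cite{S}.

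\section{Preliminaries in Galois Theory}
We collect here what we need about Hilbert sets, specializations, and free products. Subgroups of profinite groups are closed and homomorphisms are continuous.

\subsection{Hilbert Sets}
By a Hilbert set we mean a separable Hilbert set. If $L/K$ is finite and separable, then each Hilbert subset of $L^r$ contains a Hilbert subset of $K^r$ \cite[Corollary~12.2.3]{FJ}.

\begin{definition}
A separable algebraic extension $M/K$ is \textbf{strongly PAC} if, for each geometrically integral $M$-variety $V$ and each \'etale $\nu\colon V\to\bbA^r$, the set $\nu(V(M))$ meets every Hilbert subset of $K^r$.
\end{definition}

The proof of \cite[Proposition~3.1]{JR} yields the following.

\begin{lemma}\label{lem:random}
If $K$ is countable and Hilbertian, then $K_s(\bfsigma)/K$ is strongly PAC for almost all $\bfsigma\in\gal(K)^e$.
\end{lemma}

\begin{proof}
Fix a finite separable extension $L/K$, a geometrically integral $L$-variety $V$, an \'etale map $\nu\colon V\to\bbA^r$ of generic degree $d$, and a Hilbert set $H\subseteq K^r$. There are countably many such data. Since $V$ stays integral over every finite extension of $L$, we may choose inductively $a_1,a_2,\ldots\in H$ such that the fiber over $a_i$ is the spectrum of a field $L_i$ of degree $d$ over $L$, and the $L_i$ are linearly disjoint over $L$. The subsets $\gal(L_i)^e$ of $\gal(L)^e$ are independent, each of relative measure $d^{-e}$. So almost every $\bfsigma\in\gal(L)^e$ lies in one of them, and then $a_i\in\nu(V(K_s(\bfsigma)))$.
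\end{proof}

\subsection{Rational Embedding Problems}
A finite \textbf{embedding problem} for a profinite group $U$ is a pair of epimorphisms $(\mu\colon U\to G,\ \alpha\colon B\to G)$ with $B$ finite. We always write $A=\ker\alpha$. A \textbf{weak solution} is a homomorphism $\theta\colon U\to B$ with $\alpha\theta=\mu$. The problem is \textbf{split} if $\alpha$ has a section.

Suppose that $\theta_0$ is a weak solution. Put $G'=U/\ker\theta_0$ and $B'=B\times_GG'$. Then $(U\to G',\,B'\to G')$ is split, has kernel $A$, and each of its weak solutions projects to a weak solution of $(\mu,\alpha)$. We call it the \textbf{associated split problem}.

Let $U=\gal(k)$. A \textbf{realization} of $(\mu,\alpha)$ is a Galois extension $F/k(x)$, with field of constants $L$, together with identifications $B=\gal(F/k(x))$ and $G=\gal(L/k)$ under which $\mu$ and $\alpha$ are the restriction maps. The problem is \textbf{rational} if it has a realization. Over an ample field, and in particular over a PAC field, every finite split embedding problem is rational \cite{P,HJ}.

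Given a realization, we have $\gal(Fk_s/k(x))=B\times_G\gal(k)$. For all but finitely many $a\in k$ the place $x=a$ is unramified in $F$. The decomposition group of a place of $Fk_s/k_s$ above it is then the graph of a weak solution $\theta_a$. Varying the place replaces $\theta_a$ by its $A$-conjugates. The next lemma is the twisting argument of \cite[Proposition~3.2.1]{BS}, which goes back to Roquette, Fried--Haran--Jarden, and D\`ebes.

\begin{lemma}\label{lem:twist}
Fix a realization. Let $k'/k$ be separable algebraic, and let $\phi\colon\gal(k')\to B$ satisfy $\alpha\phi=\mu|_{\gal(k')}$. Then there are a geometrically integral $k'$-curve $V_\phi$ and an \'etale map $\nu\colon V_\phi\to\bbA^1$ such that, for each $a\in k\cap\nu(V_\phi(k'))$, the restriction of $\theta_a$ to $\gal(k')$ is $A$-conjugate to $\phi$.
\end{lemma}

\begin{proof}
The fixed field in $Fk_s$ of the graph of $\phi$ is regular over $k'$ and finite separable over $k'(x)$. Its compositum with $k_s$ is $Fk_s$. Let $V_\phi$ be the normalization in this field of an open subset of $\bbA^1$ over which $F$ is unramified. A $k'$-point of $V_\phi$ has a unique extension to a place of $Fk_s/k_s$. The decomposition group of that place therefore contains the graph of $\phi$.
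\end{proof}

\begin{lemma}\label{lem:mordell}
Let $k$ be a finitely generated infinite field. Every rational split embedding problem for $\gal(k)$ has a realization in which $\theta_a$ is surjective for all but finitely many $a\in k$.
\end{lemma}

\begin{proof}
We use \cite[Proposition~5.4]{JR}, a consequence of the Mordell conjecture (see also \cite[Lemma~3.5.1]{BS}). It reads as follows. Let $f,g\in k[y,X]$ be separable in $X$, with $f$ absolutely irreducible and $g$ irreducible, and let $0\neq r\in k[y]$. Then there are a finite purely inseparable extension $k'/k$ and a nonconstant $q\in k'(x)$ such that $f(q(x),X)$ is absolutely irreducible and, for all but finitely many $a\in k'$, the polynomial $g(q(a),X)$ is irreducible over $k'$ and $r(q(a))\neq0$.

Start with a realization $F/k(y)$. Let $g$ define $F$, and let $f$ define the fixed field of a complement of $A$ in $B$. Let $r$ be the product of the discriminant and the leading coefficient of $g$. Put $y=q(x)$ and $F'=F\cdot k'(x)$, and identify $\gal(k')$ with $\gal(k)$. For almost all $a\in k'$ the specialization of $F'/k'(x)$ at $a$ is $\theta_{q(a)}$, which is surjective. Hence $\gal(F'/k'(x))=B$. Since $f(q(x),X)$ is absolutely irreducible of degree $|A|$, the geometric Galois group is still $A$. So $F'/k'(x)$ is a realization over $k'$.

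The maximal separable subextension of $F'/k(x)$ is now a realization over $k$. Places extend uniquely to purely inseparable extensions, so it has the same specializations as $F'$ at almost all $a\in k$.
\end{proof}

\subsection{Free Products}\label{sec:free}
Let $T$ be a profinite space and $\Gamma$ a profinite group. A \textbf{family} with values in a profinite group $B$ is a continuous map $\phi\colon T\times\Gamma\to B$ such that each $\phi_t=\phi(t,\cdot)$ is a homomorphism. If $B$ is finite, then $t\mapsto\phi_t$ is locally constant.

The \textbf{free product} $\coprod_{t\in T}\Gamma$ is the profinite group carrying a universal family $\omega$ \cite[Chapter~5]{R}. A family $\iota$ with values in a group $N$ identifies $N$ with the free product if and only if both of the following hold.
\begin{enumerate}
\item The subgroups $\iota_t(\Gamma)$ generate $N$.
\item For each family $\phi$ with values in a finite group $C$, there is $\psi\colon N\to C$ with $\psi\iota_t=\phi_t$ for all $t$.
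\end{enumerate}
We then write $N=\coprod_{t\in T}\iota_t(\Gamma)$.

\section{Two Conjugates}
In Sections 3--5 we fix a PAC extension $M/K$ and put $\Lambda=\gal(K)$ and $\Gamma=\gal(M)$. We begin by showing that conditions imposed along different embeddings of a finite extension of $K$ can be met together.

\begin{lemma}\label{lem:weil}
Let $K_1/K$ be a finite separable extension, and let $\lambda_1,\ldots,\lambda_m\colon K_1\to K_s$ be $K$-embeddings in distinct $\Gamma$-orbits. For each $j$ let $V_j$ be a geometrically integral affine variety over $M_j=M\lambda_j(K_1)$, with an \'etale map $\nu_j\colon V_j\to\bbA^r$. Then there is $a\in K_1^r$ such that
\[
\lambda_j(a)\in\nu_j(V_j(M_j)),\qquad j=1,\ldots,m.
\]
If $M/K$ is strongly PAC, then $a$ can be taken in any given Hilbert subset of $K_1^r$.
\end{lemma}

\begin{proof}
Adding the missing orbits, with $V_j=\bbA^r$, we may assume that $K_1\otimes_KM=\prod_jM_j$. A basis $w_1,\ldots,w_n$ of $K_1/K$ identifies the Weil restriction $R=\Res_{K_1/K}\bbA^r$ with $\bbA^{rn}$, and $R(K)=K_1^r$. Over $M$ we have $R_M=\prod_j\Res_{M_j/M}\bbA^r$. The $M$-variety
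\[
V=\prod_j\Res_{M_j/M}V_j
\]
is geometrically a product of conjugates of the $V_j$. So it is geometrically integral, and the map $V\to R_M$ induced by the $\nu_j$ is \'etale. As $M/K$ is PAC, some point of $V(M)=\prod_jV_j(M_j)$ lies above a point $a\in R(K)$. This proves the first assertion.

The substitution $a=\sum_iw_iu_i$ is part of a linear change of coordinates over $K_1$, so it preserves irreducibility of polynomials over $K_1$. Hence the preimage in $K^{rn}$ of a Hilbert subset of $K_1^r$ contains a Hilbert subset of $K^{rn}$. This gives the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Choose $w\in M$ with $\tau w\neq w$ and put $K_1=K(w)$. The inclusion $\lambda_1$ of $K_1$ in $K_s$ is fixed by $\Gamma$, so it is not in the orbit of $\lambda_2=\tau|_{K_1}$. Here $M_1=M$ and $M_2=M(\tau w)$.

Let $z\in K_s$ and $n=[M_2(z):M_2]$. Identify $\bbA^n$ with the space of monic polynomials of degree $n$. Let $V_1$ be the variety of $n$-tuples with distinct coordinates, and let $\nu_1(x_1,\ldots,x_n)=\prod_i(X-x_i)$. Let $V_2$ be the open subset of $\Res_{M_2(z)/M_2}\bbA^1$ on which the characteristic polynomial is separable, and let $\nu_2$ be the characteristic polynomial map. Then $\nu_1$ is \'etale, and $(V_2,\nu_2)$ is a twisted form of $(V_1,\nu_1)$.

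Lemma~\ref{lem:weil} gives a monic $h\in K_1[X]$ that splits over $M$, such that $\tau h$ is separable and is the characteristic polynomial of some $y\in M_2(z)$. Separability forces $M_2(y)=M_2(z)$. All the roots of $\tau h$ lie in $\tau(M)$, so $y\in\tau(M)$. Therefore $z\in M(\tau w,y)\subseteq M\cdot\tau(M)$.
\end{proof}

\section{The Simultaneous Lifting Property}\label{sec:lift}
Let $E$ be the Galois core of $M/K$, and put
\[
N=\gal(E),\qquad T=\gal(E/K)=\Lambda/N.
\]
Thus $N$ is the normal closure of $\Gamma$ in $\Lambda$. We first lift solutions over a finite subextension of $E/K$, and then pass to $E$ itself. We shall refer to the following condition.
\begin{equation}\tag{$*$}\label{star}
K\text{ is finitely generated, or }K\text{ is countable and }M/K\text{ is strongly PAC.}
\end{equation}

\subsection{Finite Subextensions of the Core}

\begin{proposition}\label{prop:finite}
Let $K_1/K$ be a finite Galois subextension of $E/K$, let $U=\gal(K_1)$, and let $g_1,\ldots,g_n$ represent $\Lambda/U$. Let $(\mu,\alpha)$ be a rational embedding problem for $U$. For each $j$ let $\phi_j\colon g_j\Gamma g_j^{-1}\to B$ be a homomorphism such that $\alpha\phi_j$ is the restriction of $\mu$. Then there is a weak solution $\theta\colon U\to B$ whose restriction to $g_j\Gamma g_j^{-1}$ is $A$-conjugate to $\phi_j$, for every $j$.

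If the problem is split and \eqref{star} holds, then $\theta$ can be chosen surjective.
\end{proposition}

\begin{proof}
Fix a realization over $K_1$. Lemma~\ref{lem:twist} attaches to $\phi_j$ a curve $V_{\phi_j}$ over $g_jM$. Its conjugate $g_j^{-1}V_{\phi_j}$ is a curve over $M$. The embeddings $\lambda_j=g_j^{-1}|_{K_1}$ are distinct and have image $K_1\subseteq M$, so each of them forms a $\Gamma$-orbit by itself. By Lemma~\ref{lem:weil}, there is $a\in K_1$ such that $g_j^{-1}a$ lifts to an $M$-point of $g_j^{-1}V_{\phi_j}$ for every $j$. Equivalently, $a$ lifts to a $g_jM$-point of $V_{\phi_j}$ for every $j$. Take $\theta=\theta_a$.

If $M/K$ is strongly PAC, we can require $a$ to lie in a Hilbert set on which $\theta_a$ is surjective. If $K$ is finitely generated and the problem is split, we use the realization of Lemma~\ref{lem:mordell}, and remove from the curves the fibers over the finitely many exceptional points.
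\end{proof}

\subsection{Passing to the Core}

\begin{lemma}\label{lem:core}
The field $E$ is PAC. In particular, $N$ is projective.
\end{lemma}

\begin{proof}
By \cite[Theorem~11.2.3]{FJ} it suffices to find an $E$-point on each geometrically integral curve $C$ defined over $K$. The stability theorem \cite[Theorem~18.9.3]{FJ} provides a separating transcendental element $x\in K(C)$ such that the Galois closure of $K(C)/K(x)$ is regular over $K$. Choose a model $V$ of this Galois closure which maps to $C$ and is a finite \'etale Galois cover of an open subset of $\bbA^1$. There is $b\in V(M)$ above a point of $K$. The extension $K(b)/K$ is Galois and is contained in $M$. Hence $b\in V(E)$, and $C(E)\neq\emptyset$. The last assertion is Ax's theorem \cite[Theorem~11.6.2]{FJ}.
\end{proof}

By a \textbf{transversal} we mean a continuous map $s\colon T\to\Lambda$ with $s(t)|_E=t$ for all $t$. Transversals exist \cite[Proposition~2.2.2]{RZ}. Each of them defines a family with values in $N$:
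\[
\iota_t(\gamma)=\iota^s_t(\gamma)=s(t)\,\gamma\,s(t)^{-1},\qquad t\in T,\ \gamma\in\Gamma.
\]
Every $\Lambda$-conjugate of $\Gamma$ is $N$-conjugate to some $\iota_t(\Gamma)$. Consequently the groups $\iota_t(\Gamma)$ generate $N$ as a normal subgroup of $N$.

\begin{proposition}[The simultaneous lifting property]\label{prop:rel}
Let $s$ be a transversal and $(\mu\colon N\to G,\ \alpha\colon B\to G)$ a finite embedding problem. Let $\phi$ be a family with values in $B$ such that $\alpha\phi_t=\mu\iota_t$ for all $t\in T$. Then there are a weak solution $\psi\colon N\to B$ and a continuous map $c\colon T\to A$ such that
\[
\psi\iota_t(\gamma)=c(t)\,\phi_t(\gamma)\,c(t)^{-1},\qquad t\in T,\ \gamma\in\Gamma.
\]
If \eqref{star} holds, then $\psi$ can be chosen to be the restriction of an epimorphism $U\to B$, where $U$ is an open subgroup of $\Lambda$ containing $N$.
\end{proposition}

\begin{proof}
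As $N$ is projective, $(\mu,\alpha)$ has a weak solution. Pass to the associated split problem $(\mu',\alpha')$, with the family $(\phi_t,\mu'\iota_t)$. Both assertions for the new problem imply the same assertions for the old one. So we assume that $(\mu,\alpha)$ is split.

Since $E$ is PAC, the problem has a realization over $E$. This realization descends to a finite Galois subextension $K_0/K$ of $E/K$. Thus $\mu$ extends to an epimorphism $\gal(K_0)\to G$, again denoted by $\mu$. Moreover, $(\mu|_{\gal(K_1)},\alpha)$ is a rational problem for every field $K_1$ between $K_0$ and $E$.

Choose an open normal subgroup $W$ of $\Lambda$ inside the kernel of $\mu\colon\gal(K_0)\to G$. The maps $t\mapsto s(t)W$ and $t\mapsto\phi_t$ are locally constant. So there is a finite Galois extension $K_1/K$, with $K_0\subseteq K_1\subseteq E$, such that both maps depend only on $t|_{K_1}$. Put $U=\gal(K_1)$, and let $t_1,\ldots,t_n\in T$ represent $\gal(K_1/K)$. Proposition~\ref{prop:finite}, with $g_j=s(t_j)$, gives a weak solution $\theta\colon U\to B$ and elements $c_j\in A$ with
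\[
\theta\iota_{t_j}=c_j\,\phi_{t_j}\,c_j^{-1}.
\]
Under \eqref{star} we take $\theta$ surjective.

Suppose that $t|_{K_1}=t_j|_{K_1}$. Then $u=s(t)s(t_j)^{-1}$ lies in $U\cap W$, so $\theta(u)\in A$. Also $\iota_t=u\,\iota_{t_j}u^{-1}$ and $\phi_t=\phi_{t_j}$. Hence $\psi=\theta|_N$ and $c(t)=\theta(u)c_j$ satisfy the required identity. The map $c$ is continuous because $s$ is.
\end{proof}

\begin{corollary}\label{cor:onto}
Assume \eqref{star}. Then $T$ is infinite. Moreover, if the groups $\phi_t(\Gamma)$ in Proposition~\ref{prop:rel} generate $B$, then $\psi$ can be chosen surjective.
\end{corollary}

\begin{proof}
Let $\theta\colon U\to B$ be the epimorphism given by the proposition. Then $\psi(N)=\theta(N)$ is normal in $B$, and it is the normal closure of the groups $\phi_t(\Gamma)$. This proves the second assertion. For the first, take $G=1$, any finite group $B$, and the trivial family. Then $\theta(N)=1$, so $B$ is a quotient of the subgroup $U/N$ of $T$.
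\end{proof}

\section{Free Products of Conjugates}
Let $P=\coprod_{t\in T}\Gamma$, with universal family $\omega$. A transversal $s$ induces a homomorphism $P\to N$ that takes $\omega_t$ to $\iota_t$. We study this homomorphism, first for arbitrary $K$ and then under condition \eqref{star}.

\subsection{Arbitrary Base Fields}

\begin{proof}[Proof of Theorem~\ref{thm:retract}]
The first assertion is Lemma~\ref{lem:core}. Fix a transversal and an epimorphism from a free profinite group $\Fhat$ onto $N$. They define an epimorphism $\pi\colon Q=P*\Fhat\to N$ with $\pi\omega_t=\iota_t$. Put $R=\ker\pi$. It suffices to find a section $\psi$ of $\pi$ such that each $\psi\iota_t$ is conjugate to $\omega_t$.

Consider the triples $(L,\psi,b)$ in which $L\leq R$ is normal in $Q$, the homomorphism $\psi\colon N\to Q/L$ is a section of $Q/L\to N$, the map $b\colon T\to R/L$ is continuous, and
\[
\psi\iota_t\equiv b(t)\,\omega_t\,b(t)^{-1}\pmod L\qquad\text{for all }t\in T.
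\]
There is such a triple with $L=R$. Declare a triple to be smaller than each of its reductions. A chain has a lower bound, namely its inverse limit. So there is a minimal triple $(L,\psi,b)$, and we have to show that $L=1$.

If not, choose an open normal subgroup $W$ of $Q$ with $L'=L\cap W\neq L$. Then
\[
Q/L'=Q/L\times_{Q/LW}Q/W.
\]
Lift $b$ to a continuous map $b'\colon T\to R/L'$. Let $G$ be the image of $\psi(N)$ in $Q/LW$, let $\mu\colon N\to G$ be the induced map, and let $B$ be the preimage of $G$ in $Q/W$. The kernel of $B\to G$ is $LW/W\cong L/L'$. The homomorphisms $b'(t)\omega_tb'(t)^{-1}$, taken modulo $W$, form a family with values in $B$ which lifts $\mu\iota_t$. Proposition~\ref{prop:rel} gives $\psi_1\colon N\to B$ and $c\colon T\to L/L'$. Then $(L',(\psi,\psi_1),cb')$ is a strictly smaller triple, a contradiction.
\end{proof}

For $i\geq 2$ the conjugates of $\Gamma$ contribute nothing to cohomology, in the following sense.

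\begin{corollary}\label{cor:coh}
Let $A$ be a finite $T$-module. Then
\[
0\to H^1(T,A)\to H^1(\Lambda,A)\to H^1(\Gamma,A)\to0
\]
is exact, and inflation $H^i(T,A)\to H^i(\Lambda,A)$ is bijective for all $i\geq2$. Furthermore, for each transversal and each prime $p$, the map $P\to N$ induces an isomorphism of maximal pro-$p$ quotients.
\end{corollary}

\begin{proof}
To $\chi\in H^1(N,A)=\Hom(N,A)$ attach the locally constant function
\[
f_\chi\colon T\to\Hom(\Gamma,A),\qquad f_\chi(t)=t^{-1}\cdot(\chi\circ\iota_t).
\]
It does not depend on the transversal, and $f_{h\chi}(t)=f_\chi(h^{-1}t)$ for $h\in T$. The map $\chi\mapsto f_\chi$ is injective because the groups $\iota_t(\Gamma)$ normally generate $N$. It is onto the locally constant functions by Proposition~\ref{prop:rel}, applied with $G=1$ and $B=A$. So $H^1(N,A)$ is the $T$-module coinduced from the abelian group $\Hom(\Gamma,A)$. Its higher cohomology vanishes, and restriction to $\Gamma$ identifies its invariants with $H^1(\Gamma,A)$.

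As $N$ is projective, $H^j(N,A)=0$ for $j\geq2$. The Hochschild--Serre spectral sequence now gives bijectivity for $i\geq3$, and an exact sequence
\[
0\to H^1(T,A)\to H^1(\Lambda,A)\to H^1(\Gamma,A)\to H^2(T,A)\to H^2(\Lambda,A)\to0.
\]

Let $\chi\in\Hom(\Gamma,A)$. Choose $K_1$, $U$, and $g_1=1,g_2,\ldots,g_n$ as in Proposition~\ref{prop:finite}, with $U$ acting trivially on $A$. Finite abelian groups are regular over every field \cite[\S16.3]{FJ}, so the problem $(U\to1,A\to1)$ is rational. Hence there is $\theta\in\Hom(U,A)$ that equals $\chi$ on $\Gamma$ and vanishes on $g_j\Gamma g_j^{-1}$ for $j\neq1$. The corestriction of $\theta$ to $\Lambda$ restricts on $\Gamma$ to
\[
\gamma\mapsto\sum_jg_j^{-1}\,\theta(g_j\gamma g_j^{-1})=\chi(\gamma).
\]
Thus $H^1(\Lambda,A)\to H^1(\Gamma,A)$ is onto, and the first two assertions follow.

Finally, taking $A=\bbF_p$ in the first paragraph, we see that $\Hom(N,\bbF_p)\to\Hom(P,\bbF_p)$ is bijective. The maximal pro-$p$ quotient of the projective group $N$ is free pro-$p$. A homomorphism from a pro-$p$ group to a free pro-$p$ group which is bijective on Frattini quotients is an isomorphism.
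\end{proof}

\subsection{Proof of Theorem~\ref{thm:free}}
By Lemma~\ref{lem:random}, it suffices to prove the theorem under condition \eqref{star}. Then $K$ is countable, so $N$ and $T\times\Gamma$ are second countable. By Corollary~\ref{cor:onto} the profinite group $T$ is infinite, and so it has no isolated points.

We construct the transversal by successive approximation. An \textbf{approximation} is a pair $(s,W)$, where $s$ is a transversal and $W$ is an open normal subgroup of $N$, such that the groups $\iota^s_t(\Gamma)$ generate $N$ modulo $W$. For instance, $(s,N)$ is one for any $s$. We say that $(s',W')$ \textbf{refines} $(s,W)$ if $W'\leq W$ and $s'(t)s(t)^{-1}\in W$ for all $t$. In that case $\iota^{s'}_t\equiv\iota^s_t\pmod W$.

\step{Step A:}{If $(s,W)$ is an approximation and $W'\leq W$ is open and normal in $N$, then some approximation $(s',W')$ refines $(s,W)$.}
Partition $T$ into finitely many nonempty clopen sets, on each of which $\iota^s_t$ is constant modulo $W'$. Since $T$ has no isolated points, there is a locally constant map $n\colon T\to W$ which takes values in every coset of $W'$ in $W$ on each of these sets. Put $s'(t)=n(t)s(t)$.

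Let $Y$ be the subgroup generated by $W'$ and the groups $\iota^{s'}_t(\Gamma)$. Modulo $W'$, these groups are exactly the $W$-conjugates of the groups $\iota^s_t(\Gamma)$. So $W$ normalizes $Y$. As $(s,W)$ is an approximation, $YW=N$. Therefore $Y$ is normal in $N$. It contains every $\iota^{s'}_t(\Gamma)$, and hence $Y=N$.

\step{Step B:}{Let $(s,W)$ be an approximation and $\phi$ a family with values in a finite group $C$. Then there are an approximation $(s',W')$ refining $(s,W)$ and a homomorphism $\psi\colon N/W'\to C$ with $\psi\iota^{s'}_t=\phi_t$ for all $t$.}
Put $\tilde\phi_t(\gamma)=(\phi_t(\gamma),\iota^s_t(\gamma)W)$, and let $B\leq C\times N/W$ be the subgroup generated by all these elements. The projection $\alpha\colon B\to N/W$ is onto, because $(s,W)$ is an approximation. Corollary~\ref{cor:onto} gives an epimorphism $\tilde\psi\colon N\to B$ over $N/W$, and a continuous map $c\colon T\to\ker\alpha$, such that $\tilde\psi\iota^s_t=c(t)\tilde\phi_tc(t)^{-1}$.

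Since $\tilde\psi$ is surjective, $\tilde\psi(W)=\ker\alpha$. Choose a locally constant map $n\colon T\to W$ with $\tilde\psi(n(t))=c(t)^{-1}$. Put $s'(t)=n(t)s(t)$ and $W'=\ker\tilde\psi$. Then $\tilde\psi\iota^{s'}_t=\tilde\phi_t$. The images of the $\tilde\phi_t$ generate $B$, so $(s',W')$ is an approximation. It refines $(s,W)$, and the first coordinate of $\tilde\psi$ is the required $\psi$.

\step{Step C:}{Conclusion.}
Up to isomorphism of the target, there are only countably many families with values in finite groups. Alternating Steps A and B, we obtain approximations $(s_k,W_k)$, each refining the previous one, such that $\bigcap_kW_k=1$ and every such family is treated at some stage. The maps $s_k$ converge uniformly to a transversal $s$, and $s(t)s_k(t)^{-1}\in W_k$ for all $t$ and $k$. Hence $\iota^s_t\equiv\iota^{s_k}_t\pmod{W_k}$.

It follows that the groups $\iota^s_t(\Gamma)$ generate $N$ modulo every $W_k$, so they generate $N$. It also follows that the homomorphism $\psi$ obtained in Step B for a family $\phi$ satisfies $\psi\iota^s_t=\phi_t$. These are the two conditions of Section~\ref{sec:free}. Since $\iota^s_t(\Gamma)=\gal(s(t)M)$, the theorem is proved. \qed

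\subsection{A Corollary and a Counterexample}

\begin{corollary}\label{cor:hilb}
In the situation of Theorem~\ref{thm:free}, the following are equivalent.
\begin{enumerate}
\item $E$ is Hilbertian.
\item $M$ has a cyclic extension of degree $p$ for every prime $p$.
\item $\gal(E)\cong\Fhat_\omega$.
\end{enumerate}
\end{corollary}

\begin{proof}
If $E$ is Hilbertian, then $N$ maps onto $\bbZ/p\bbZ$, and such a map is nontrivial on some conjugate of $\Gamma$. So (a) implies (b). Since $E$ is PAC, (c) implies (a) by Roquette's theorem \cite[Corollary~27.3.3]{FJ}.

Assume (b), and take the transversal of Theorem~\ref{thm:free}. By Iwasawa's theorem \cite[\S24.8]{FJ}, it is enough to find a surjective solution of each finite embedding problem $(\mu,\alpha)$ for $N$. The group $\Gamma$ is projective, so each $\mu\iota_t$ lifts to $B$. Let $Y\leq B$ be generated by the images of all lifts of all the maps $\mu\iota_t$. Then $A$ normalizes $Y$ and $YA=B$. Hence $Y$ is normal, and $B\to G\times B/Y$ is onto.

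If $Y\neq B$, then (b) gives a nontrivial homomorphism $\chi\colon\Gamma\to B/Y$. For any $t$, a lift of $(\mu\iota_t,\chi)$ to $B$ is a lift of $\mu\iota_t$ whose image is not in $Y$. This is absurd, so $Y=B$. Thus the images of finitely many lifts generate $B$. As $T$ has no isolated points, there is a family $\phi$ lifting the maps $\mu\iota_t$ in which each of these lifts occurs. By the universal property, $\phi$ extends to a surjective solution.
\end{proof}

\begin{example}\label{ex}
Theorem~\ref{thm:free} does not extend to all PAC extensions of countable Hilbertian fields, even if $E/K$ is assumed infinite.

Let $K$ be a countable PAC field with $\Lambda\cong\Fhat_\omega$; it is Hilbertian. Let $S$ be the free pro-$2$ group on $a,b$. By a result of Haran and Lubotzky \cite[Lemma~5.2.2]{BS}, we may write $\Lambda=\Phi*S$ with $\Phi\cong\Fhat_\omega$. Put $\Gamma=\Phi*\langle a\rangle$, and let $M$ be its fixed field.

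Let $(\mu,\alpha)$ be a finite embedding problem for $\Lambda$, and let $\eta\colon\Gamma\to B$ lift $\mu|_\Gamma$. A $2$-Sylow subgroup of $\alpha^{-1}(\mu(S))$ that contains $\eta(a)$ also contains a lift of $\mu(b)$. Hence $\eta$ extends to a weak solution on $\Lambda$. So $(\Gamma,\Lambda)$ is a projective pair, and $M/K$ is PAC \cite[Theorem~1.1]{BS10}. Here $T\cong\bbZ_2$.

Suppose that $N=\coprod_{t\in T}\iota_t(\Gamma)$ for some transversal. Then there is an epimorphism $N\to S_3$ that kills every $\iota_t(\Phi)$, and sends $\iota_t(a)$ to $(1\,2)$ on a nonempty proper clopen subset of $T$ and to $(1\,3)$ on its complement. This epimorphism kills the normal closure of $\Phi$ in $\Lambda$. But the quotient of $N$ by that normal closure is a subgroup of the pro-$2$ group $S$, a contradiction.
\end{example}

\section{Pairs of Small Groups}
In this section we prove Theorem~\ref{thm:pairs}. Its necessity part rests on a compactness argument. Its sufficiency part is a tower construction of the kind used to realize projective and relatively projective groups as absolute Galois groups (cf.\ \cite{K}).

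\begin{proof}[Proof of Theorem~\ref{thm:pairs}(a)]
\step{Necessity.}{}
Let $M/K$ be PAC, with $K$ ample and $\Lambda=\gal(K)$ small. Then $\Gamma=\gal(M)$ is projective, since $M$ is a PAC field. Let $\pi\colon\Pi\to\Lambda$ be an epimorphism with a section $s_0$, and let $s_1$ be a section over $\Gamma$.

For an open normal subgroup $W$ of $\Pi$, the embedding problem
\[
(\Lambda\to\Lambda/\pi(W),\ \Pi/W\to\Lambda/\pi(W))
\]
has the weak solution $s_0\bmod W$. The associated split problem is rational, because $K$ is ample. Apply Proposition~\ref{prop:finite} to it with $K_1=K$, and conjugate by an element of the kernel. We find that the set $X_W$ of weak solutions that agree with $s_1\bmod W$ on $\Gamma$ is nonempty. It is finite, because $\Lambda$ is small. An element of $\varprojlim X_W$ is a section of $\pi$ that extends $s_1$.

\step{Sufficiency.}{}
Assume that $\Gamma$ is projective and has the extension property. Let $k$ be a field with $\gal(k)=\Lambda$, and let $m$ be the fixed field of $\Gamma$. Call an extension $k'/k$ \emph{good} if the restriction $\gal(k')\to\gal(k)$ is bijective. Then $\gal(mk')$ corresponds to $\Gamma$. Good extensions are closed under towers and unions of chains. We need two kinds.

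First, let $C$ be a geometrically integral $k$-curve with a simple rational point. Let $k_{\mathrm{ins}}$ be the perfect closure of $k$, and let $\Omega=k_{\mathrm{ins}}((x^{\bbQ}))$ be the field of Hahn series. It is maximally complete, with divisible value group and perfect residue field. So $\gal(\Omega)\to\gal(k)$ is bijective. Expansion at the simple point embeds $k(C)$ in $\Omega$. The separable closure $k'$ of $k(C)$ inside $\Omega$ is therefore good, and $C$ has a $k'$-point that is transcendental over $k$. For $C=\bbA^1$ this also shows that $\gal(k(x))\to\Lambda$ splits.

Second, let $f\in m[x,X]$ be absolutely irreducible and separable in $X$, and let $y\in k(x)_s$ be a root. The restriction $\gal(m(x,y))\to\Gamma$ is onto, so it has a section. By the extension property, this section extends to a section $s\colon\Lambda\to\gal(k(x))$. The fixed field $k'$ of $s(\Lambda)$ is good. Moreover $x\in k'$ and $y\in mk'$, since $mk'$ is the fixed field of $s(\Gamma)$.

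By transfinite induction we obtain a good extension $k^+/k$ that contains such points for all $C$ and all $f$. Put $k_0=k$ and $k_{n+1}=k_n^+$, and let $K=\bigcup_nk_n$ and $M=mK$. Then $(\gal(M),\gal(K))\cong(\Gamma,\Lambda)$. A $K$-curve with a simple rational point acquires a new point at every sufficiently late stage, so $K$ is ample. Likewise, each absolutely irreducible $f\in M[x,X]$ that is separable in $X$ has zeros in $K\times M$ with infinitely many first coordinates. So $M/K$ is PAC \cite[Proposition~3.1.6]{BS}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pairs}(b)]
An infinite field whose absolute Galois group is pro-$p$ is ample \cite{CT,J03}. A small pro-$p$ group is finitely generated, and a projective pro-$p$ group is free pro-$p$. In view of (a), it remains to show that $\Gamma$ has the extension property if and only if it is a free factor. We write $\sqcup$ for the free pro-$p$ product.

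Suppose that $\Lambda=\Gamma\sqcup\Lambda_0$. Let $\pi\colon\Pi\to\Lambda$ have a section $s_0$, and let $s_1$ be a section over $\Gamma$. Choose a $p$-Sylow subgroup $S$ of $\Pi$ containing $s_1(\Gamma)$. Then $\Pi=S\ker\pi$. So, after conjugating $s_0$ by an element of $\ker\pi$, we have $s_0(\Lambda)\leq S$. Now $s_1$ and $s_0|_{\Lambda_0}$ define a section $\Lambda\to S$ that extends $s_1$.

Conversely, assume the extension property, and let $\Gamma'$ be a copy of $\Gamma$. The natural map $\Lambda\sqcup\Gamma'\to\Lambda$ has a section $\theta$ that restricts to the identification $\Gamma\to\Gamma'$. Let $\varepsilon\colon\Lambda\to\Lambda$ be $\theta$ followed by the map that is the identity on $\Lambda$ and kills $\Gamma'$. Put $\Lambda_0=\varepsilon(\Lambda)$. Modulo the normal closure of $\Gamma$, the map $\varepsilon$ is the identity. Hence $\Lambda_0$ and $\Gamma$ generate $\Lambda$ modulo its Frattini subgroup, and the natural map $\rho\colon\Lambda_0\sqcup\Gamma'\to\Lambda$ is onto.

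Now consider $\eta=(\varepsilon\sqcup\id)\circ\theta\colon\Lambda\to\Lambda_0\sqcup\Gamma'$. Its image contains $\Gamma'$, and maps onto $\Lambda_0$ when $\Gamma'$ is killed. So $\eta$ is onto, again by the Frattini argument. The epimorphism $\rho\eta$ of the finitely generated group $\Lambda$ onto itself is an automorphism. Therefore $\eta$ is an isomorphism, and it carries $\Gamma$ onto the free factor $\Gamma'$.
\end{proof}

If $M/K$ is PAC and $L/K$ is separable algebraic, then $ML/L$ is PAC \cite[Lemma~2.1]{JR}. Applying part (b) to the fixed field $L$ of a subgroup, we get one more restriction, valid over every base field.

\begin{corollary}
Let $M/K$ be PAC, and let $D$ be a finitely generated pro-$p$ subgroup of $\gal(K)$. Then $D\cap\gal(M)$ is a free pro-$p$ group and a free factor of $D$.
\end{corollary}

\end{document}
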